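# Individual energy level distributions beyond the logarithmic approximation for one-dimensional mixed disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the distribution of the $n$-th energy level for the one-dimensional potential $\phi^2+\phi'+V$, where $\phi$ (off-diagonal disorder) and $V$ (diagonal disorder) are independent Gaussian white noises. Near the Dyson singularity this distribution was known for $V=0$, to leading order in $1/\ln E$. We prove a closed formula, built from Gamma functions, that includes weak diagonal disorder. Its error is a power of the energy, uniformly in the sample length $L$. At the critical point, where the first levels have $|\ln E|\sim\sqrt L$, the error is exponentially small in $\sqrt L$.

For $V=0$ the formula gives the finite size corrections to all orders. We also obtain the exact asymptotics of the positive moments of each level, which corrects the known prefactor for the ground state.

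For $V\neq0$ we find the crossover from the critical laws to the Gumbel laws. Each level is then distributed as an order statistic of a random number of independent logistic variables.

## 1. Introduction

We consider the Hamiltonian

$$
H=-\frac{d^2}{dx^2}+\phi(x)^2+\phi'(x)+V(x) \tag{1}
$$

on $[0,L]$, with Dirichlet boundary conditions. The Gaussian noises $\phi$ and $V$ are independent. The first has mean $\mu g$ and covariance $g\,\delta(x-x')$. The second has mean zero and covariance $\sigma\,\delta(x-x')$. The levels are $E_0<E_1<\cdots$, and we write

$$
P_n(E,L)=\mathrm{Prob}[E_n\le E].
$$

The density of the $n$-th level is $W_n=\partial_EP_n$. Three cases have been studied.

(**A**) *Diagonal disorder, $g=0$.* In a long sample the first levels obey Gumbel laws. This was found by McKean [2] for the ground state and by Texier [1] for the excited states. Dumaz and Labbé [3] proved joint convergence. Fyodorov and Le Doussal [4] recently formulated the finite length counting statistics of the multichannel model as a spectral problem.

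(**B**) *Off-diagonal disorder, $\sigma=0$.* For $\mu=0$ the main result of [1] is

$$
P_n\simeq\int_0^X\varpi_n,\qquad X=\frac{2gL}{\ln^2(g^2/E)},\qquad
\int_0^\infty e^{-qX}\varpi_n(X)\,dX=\frac1{\cosh^{2(n+1)}\sqrt q}. \tag{2}
$$

Laws of this family also follow from real space renormalization [5,6]. They were extended to other boundary conditions in [7] and are reviewed in [8]. Kotowski and Virág [9] proved the corresponding weak limit for general random hopping chains. All these are leading order statements, and the small parameter is only $1/|\ln E|\sim L^{-1/2}$.

(**C**) *Mixed disorder.* Hagendorf and Texier [10] computed the density of states. They also gave extreme value laws for long samples, whose first levels lie in the Lifshits tail. To our knowledge the passage from (2) to these laws has not been determined.

Our aim is to replace (2) by a formula accurate up to a power of the energy, covering both **B** and **C**. Section 2 recalls the node counting method. Section 3 expresses $P_n$ exactly, for all parameters, through one Jost function. Section 4 contains the main result, equation (19), followed by the moments (23) and the crossover law (25). The appendix proves the estimate on which they rest.

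Throughout, $g+\sigma>0$, and $E>0$ if $\sigma=0$.

## 2. Idea of the method

Let $\Xi(x)=\int_0^x\phi$, let $\sqrt\sigma B(x)=\int_0^xV$, and write the wave function as $e^{\Xi}u$. The Schrödinger equation then means

$$
du=e^{-2\Xi}v\,dx,\qquad dv=e^{2\Xi}u\,(\sqrt\sigma\,dB-E\,dx),\qquad u(0)=0,\quad v(0)=1 .
$$

Replacing $v$ by $v-u\sqrt\sigma\int_0^xe^{2\Xi}dB$ gives an ordinary linear system with continuous coefficients. Sturm's oscillation theorem therefore applies: $E_n\le E$ if and only if $u$ has at least $n+1$ nodes in $(0,L]$.

Between two nodes the Riccati variable $z=u'/u$ runs from $+\infty$ to $-\infty$. By Itô's formula it is a diffusion with generator

$$
\mathcal G=\Big(\frac\sigma2+2gz^2\Big)\partial_z^2-\big(E+z^2-2g(1-\mu)z\big)\partial_z . \tag{3}
$$

By the strong Markov property, the distances between nodes are independent copies of one variable $\ell$. This is the starting point of [1,2]. Setting $D(\alpha)=1/\langle e^{-\alpha\ell}\rangle$, we have for every $c>0$

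$$
P_n(E,L)=\int_{c-i\infty}^{c+i\infty}\frac{d\alpha}{2\pi i}\,\frac{e^{\alpha L}}{\alpha\,D(\alpha)^{n+1}} . \tag{4}
$$

We need one general property of $D$. For a regular diffusion on a compact interval, the passage time from a reflecting end to the other end is a sum of independent exponential variables [11]. For $\sigma>0$, $\ell$ is the limit in law of such times on $[-R,R]$ as $R\to\infty$. The case $\sigma=0$ is a further limit, since the nodes depend continuously on $\sigma$. By the Laguerre–Pólya theorem on limits of polynomials with negative zeros,

$$
D(\alpha)=e^{r_0\alpha}\prod_{j\ge1}(1+\alpha/r_j),\qquad r_0\ge0,\quad r_j>0 . \tag{5}
$$

There is at least one factor in the product because $\ell$ is not constant. Hence (4) converges absolutely, and $|D|\ge1$ for $\mathrm{Re}\,\alpha\ge0$. Also, along any vertical line, $\ln|D|$ is an increasing convex function of $\ln|\mathrm{Im}\,\alpha|$. This last fact lets us invert the transform knowing $D$ only near the origin.

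## 3. Arbitrary energy and disorder

### 3.1 An auxiliary scattering problem

Let $p=(1+2gt)^{1-\mu}$ and $w=(1+2gt)^{-\mu}$. On $t>0$ consider the deterministic equation

$$
\mathcal S\Phi\equiv(p\Phi')'+w\Big(E+\frac{\sigma t}{2}-\frac\alpha t\Big)\Phi=0 . \tag{6}
$$

Let $\Phi(t;\alpha)$ be its outgoing solution,

$$
\Phi\sim(pk)^{-1/2}\exp\Big(i\int^tk\Big),\qquad k=\sqrt{\frac{E+\sigma t/2}{1+2gt}},\qquad t\to\infty, \tag{7}
$$

with a constant phase chosen independent of $\alpha$.

The term in $\alpha$ is an integrable perturbation at infinity, because $1/[t(1+2gt)k]=O(t^{-3/2})$. The Liouville–Green theorem [12, ch. 6] then gives (7) throughout $0\le\arg t\le3\pi/4$. In particular $\Phi$ and $\Phi'$ decay faster than any power along the positive imaginary axis. For real $\alpha$ and $t>0$ the current $p\,\mathrm{Im}(\bar\Phi\Phi')$ equals one.

At $\alpha=0$ the solution $\Phi_0$ is explicit. Up to a phase,

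$$
\Phi_0=\sqrt\pi\,(\sigma/2)^{-1/6}\,(\mathrm{Bi}+i\,\mathrm{Ai})\big(-(\sigma/2)^{1/3}(t+2E/\sigma)\big)\qquad(g=0),
$$

$$
\Phi_0=\sqrt{\pi/2g}\,(1+2gt)^{\mu/2}\,H^{(1)}_\mu\big(\sqrt{E(1+2gt)}/g\big)\qquad(\sigma=0).
$$

In the mixed case it is a Whittaker function, given in section 4.1. For general $\alpha$,

$$
\Phi(t)=\Phi_0(t)+\alpha\int_t^\infty \mathrm{Im}\big[\bar\Phi_0(t)\Phi_0(t')\big]\,\frac{w(t')}{t'}\,\Phi(t')\,dt' . \tag{8}
$$

The imaginary part is bounded by a constant times $|\Phi_0(t)\Phi_0(t')|\min(t',1)$, and $\int_0^\infty|\Phi_0|^2w\min(1,1/t)\,dt$ is finite. So the $j$-th iterate of (8) is $O(|\Phi_0|\,|C\alpha|^j/j!)$, down to $t=0$. Thus $\Phi(0;\alpha)$ is an entire function of $\alpha$, given by an explicit convergent series.

### 3.2 Distribution of the distance between nodes

For a function of $\alpha$ we write $f^*(\alpha)=\overline{f(\bar\alpha)}$. We show that, for all values of the parameters,

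$$
D(\alpha)=1+\pi\alpha\,\Phi(0;\alpha)\,\Phi^*(0;\alpha). \tag{9}
$$

It suffices to take $\alpha>0$. Then $\Phi(0)\neq0$, since otherwise $\Phi$ would be proportional to a real solution and carry no current. Put $f=\Phi/\Phi(0)$. Equation (6) gives, as $t\to0$,

$$
f=1+O(|t\ln t|),\qquad f'=\alpha\ln t+c_1+o(1).
$$

Evaluating the current as $t\to0^+$ gives $\mathrm{Im}\,c_1=|\Phi(0)|^{-2}$.

A direct calculation shows that $(\mathcal G-\alpha)e^{-tz}=(t/w)\,\mathcal Se^{-tz}$, where $\mathcal S$ acts on $t$. Integrating twice by parts along the imaginary axis, we get

$$
(\mathcal G-\alpha)\int_{i\delta}^{i\infty}e^{-tz}\,\frac{wf}{t}\,dt=p\,(zf+f')\,e^{-tz}\Big|_{t=i\delta}.
$$

Take the imaginary part and let $\delta\to0$. The function

$$
h_1(z)=\mathrm{Im}\int_0^\infty e^{-isz}\,(wf)(is)\,\frac{ds}{s}
$$

then satisfies $(\mathcal G-\alpha)h_1=\pi\alpha/2+|\Phi(0)|^{-2}$.

Since $[(wf)(is)-e^{-s}]/s$ is integrable, the Riemann–Lebesgue lemma gives $h_1=-\arctan z+o(1)$ as $|z|\to\infty$. Therefore

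$$
h=h_1+\frac\pi2+\frac1{\alpha|\Phi(0)|^2}
$$

is a bounded solution of $\mathcal Gh=\alpha h$, with $h(+\infty)=1/(\alpha|\Phi(0)|^2)$ and $h(-\infty)=\pi+h(+\infty)$. Up to the first node, $e^{-\alpha x}h(z(x))$ is a bounded martingale. Hence $h(+\infty)=h(-\infty)\langle e^{-\alpha\ell}\rangle$, which is (9).

Equations (4), (8) and (9) determine every $P_n$ at every length and energy. We add two remarks.

(*i*) At first order in $\alpha$, the integrated density of states is $N(E)=1/\langle\ell\rangle=1/(\pi|\Phi_0(0)|^2)$. This reproduces the known Airy and Bessel formulae quoted in [1].

(*ii*) The transform leading to (6) is that of Frisch and Lloyd, Halperin and Kotani [13], extended to off-diagonal disorder in [14]. The quantity $\alpha/(D-1)$ is the integrated density of states when hard walls of density $\alpha$ are added, a link exploited in [8]. So (9) is a formula of Kotani's type for impurities of infinite strength. We use it as a tool for the next section.

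## 4. Low energy

From now on $g=1$. It is restored by $E\to E/g^2$, $\sigma\to\sigma/g^3$ and $L\to gL$. We assume $|\mu|\le1/2$ and define

$$
\eta=\frac{E-\sigma/4}{4},\qquad b=\frac{\sqrt\sigma}{4},\qquad \lambda=\frac{\eta}{2b},\qquad
\epsilon=\sqrt{\eta^2+b^2},\qquad Y=\ln\frac1\epsilon, \tag{10}
$$

$$
F=\frac1{1+e^{-2\pi\lambda}},\qquad \nu=\sqrt{\frac{\mu^2}4+\frac\alpha2},\qquad \rho=\mathrm{Re}\,\nu\ge0 .
$$

For $\sigma=0$ we set $F=1$. The small parameter is $\epsilon$. Nothing is assumed about the ratio of $E$ to $\sqrt\sigma$. In sections 4.1 and 4.2, $c$ and $C$ are absolute positive constants.

### 4.1 Distribution of the distance between nodes

The substitution $1+2t=e^y$, $\Phi=2^{-1/2}e^{\mu y/2}\psi$ turns (6) into

$$
\psi''=(\nu^2+U_1+U_2)\psi,\qquad U_1=\frac{\alpha/2}{e^y-1},\qquad U_2=-\eta e^y-b^2e^{2y}. \tag{11}
$$

Here $U_1$ is a Hulthén potential near $y=0$, and $U_2$ is an inverted Morse potential that sets in near $y=Y$. Each is solvable alone. We join the two solutions across the free region between them. This is the idea behind the reflection amplitudes of Liouville theory [15].

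*First wall.* The equation with $U_1$ alone has the solutions

$$
e^{\mp\nu y}\,{}_2F_1(\pm\nu+\mu/2,\,\pm\nu-\mu/2;\,1\pm2\nu;\,e^{-y}).
$$

By Gauss's formula their values at $y=0$ are $J(\pm\nu)$, where $J$ is given below. Hence the solution $R_1$ with $R_1(0)=0$ and $R_1'(0)=1$ is asymptotic at $+\infty$ to

$$
R_0=\frac{J(\nu)e^{\nu y}-J(-\nu)e^{-\nu y}}{2\nu},\qquad
J(\nu)=\frac{\Gamma(1+2\nu)}{\Gamma(1+\nu+\frac\mu2)\,\Gamma(1+\nu-\frac\mu2)} . \tag{12}
$$

*Second wall.* With $U_2$ alone, the outgoing solution normalized as in (7) is the Whittaker function

$$
\psi_2=(be^y)^{-1/2}e^{-\pi\lambda/2}\,\mathrm W_{i\lambda,\nu}(-2ibe^y).
$$

At $\alpha=0$ it gives $\Phi_0$ for the mixed model. We fix the phase in (7) so that $\psi/\psi_2\to1$ at infinity. By the small argument expansion of $\mathrm W$, the function $\psi_2$ is asymptotic at $-\infty$ to

$$
\mathcal N\,\frac{T(\nu)e^{-\nu y}-T(-\nu)e^{\nu y}}{2\nu},\qquad
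T(\nu)=\Gamma(1+2\nu)\,\frac{\Gamma(\frac12-i\lambda)}{\Gamma(\frac12+\nu-i\lambda)}\,\frac{e^{i\pi\nu/2}}{(2b)^{\nu}} . \tag{13}
$$

The constant is $\mathcal N=\sqrt{-2i}\,e^{-\pi\lambda/2}/\Gamma(\frac12-i\lambda)$, so that $|\mathcal N|^2=1/(\pi F)$.

For $\sigma=0$ we have instead $\psi_2=2\pi^{-1/2}K_{2\nu}(-2i\sqrt\eta\,e^{y/2})$. The same asymptotic form holds with $\mathcal N=\pi^{-1/2}$ and $T(\nu)=\Gamma(1+2\nu)\,\eta^{-\nu}e^{i\pi\nu}$.

*Joining the walls.* Put $\Psi=\psi(0)/\mathcal N$. The exact formula (9) reads

$$
D=1+\frac{\alpha}{2F}\,\Psi\Psi^* . \tag{14}
$$

Now $\psi(0)$ is the Wronskian of $\psi$ and $R_1$ at the origin. Replacing it by the Wronskian of (13) and (12) defines the closed form

$$
\boxed{\ \mathcal D(\alpha)=1+\frac{\alpha}{2F}\,\Delta\Delta^*,\qquad
\Delta=\frac{J(\nu)T(\nu)-J(-\nu)T(-\nu)}{2\nu}\ } \tag{15}
$$

The appendix proves that, for $|\nu|\le2/5$ and $\epsilon$ small,

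$$
|\Psi-\Delta|\le C\,\epsilon\,Y^3e^{\rho Y}. \tag{16}
$$

We also need the size of $\Delta$. Since $2b\,|\frac12-i\lambda|=\epsilon$, Stirling's formula shows that $\ln T(\nu)-\nu Y$ and $\ln J(\nu)$ are analytic and uniformly bounded for $|\nu|\le0.45$. Hence, for $|\nu|\le 2/5$,

$$
\Delta=e^{\nu Y+O(1)}\,\frac{1-e^{-2\nu(Y+O(1))}}{2\nu}. \tag{17}
$$

If also $|\arg\nu|\le\pi/4$ and $Y$ is large, the numerator of the fraction has modulus at least $1-e^{-|\nu|Y}$. Therefore $ce^{\rho Y}\le|\Delta|\le CYe^{\rho Y}$ in this sector, and (16) gives

$$
\mathcal D-1=(D-1)\big(1+O(\epsilon Y^3)\big). \tag{18}
$$

### 4.2 Distribution of individual energy levels

**Main result.** *There are absolute constants $C$ and $\epsilon_0$ such that, whenever $\epsilon\le\epsilon_0$, $|\mu|\le1/2$, $L\ge20$ and $n+1\le\epsilon^{-1/3}$,*

$$
\boxed{\ \left|\,P_n(E,L)-\int_{1/L-i/4}^{1/L+i/4}\frac{d\alpha}{2\pi i}\,\frac{e^{\alpha L}}{\alpha\,\mathcal D(\alpha)^{n+1}}\right|\le C\sqrt\epsilon\ } \tag{19}
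$$

*Proof.* Use (4) on the line $\alpha=1/L+i\tau$, where $|e^{\alpha L}|=e$. For $|\tau|\le1/4$ we have $|\nu|\le2/5$, $|\arg\nu|\le\pi/4$ and $\rho\ge|\mu|/2$.

On this segment, (18) and $|D|\ge1$ give $|\mathcal D/D-1|\le C\epsilon Y^3|1-1/D|$. With the bound on $n$, this implies

$$
|D^{-n-1}-\mathcal D^{-n-1}|\le C\epsilon^{2/3}Y^3\,\frac{|1-1/D|}{|D|}.
$$

Since $1/D$ is a Laplace transform, $|1-1/D|\le\min(2,|\alpha|\langle\ell\rangle)$. By (14) and the bounds on $\Delta$,

$$
\langle\ell\rangle\le CY^2e^{|\mu|Y}/F,\qquad
2|D|\ge|D-1|\ge c|\alpha|e^{2\rho Y}/F\ge c|\alpha|\langle\ell\rangle/Y^2 .
$$

Consequently

$$
\int_{-1/4}^{1/4}\frac{|1-1/D|}{|\alpha||D|}\,d\tau\le C\int_0^\infty\min\Big(\langle\ell\rangle,\frac{Y^2}{\langle\ell\rangle\tau^2}\Big)d\tau\le CY .
$$

The error on the segment is thus $O(\epsilon^{2/3}Y^4)$, which is $O(\sqrt\epsilon)$.

It remains to bound the rest of the line. For $1/8\le\tau\le1/4$, equations (17) and (18) give

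$$
\ln|D|=2\rho(\tau)Y-\ln F+O(1).
$$

We have $\rho(1/4)\ge1/4$ and $\rho(1/4)-\rho(1/8)\ge c$. So for small $\epsilon$, the convex function $\ln\tau\mapsto\ln|D|$ has slope at least one beyond $\tau=1/4$. Hence $|D|\ge c\,\epsilon^{-1/2}|\tau|$ for $|\tau|\ge1/4$. This part of (4) is $O(\sqrt\epsilon)$. ∎

At $\mu=0$ the first levels lie where $Y$ is of order $\sqrt L$. There the error in (19) is exponentially small in $\sqrt L$.

### 4.3 Off-diagonal disorder alone

Let $\sigma=\mu=0$. The reflection formula for the Gamma function gives $J(\pm\nu)T(\pm\nu)=e^{\pm(\vartheta+i\pi\nu)}/\cos\pi\nu$, with $\vartheta$ as below. Then (15) reduces to

$$
\frac1{\mathcal D}=\frac{\cos^2\pi\nu}{\cosh^2\vartheta(\nu)},\qquad
\vartheta(\nu)=\nu\ln\frac4E+\ln\frac{\Gamma(1+2\nu)\,\Gamma(1-\nu)}{\Gamma(1-2\nu)\,\Gamma(1+\nu)} . \tag{20}
$$

This replaces the function $1/\cosh^2\sqrt q$ of (2). With Euler's constant $\gamma_E$,

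$$
\vartheta=\nu Y_*-\tfrac{14}3\zeta(3)\nu^3+O(\nu^5),\qquad Y_*=\ln(E_*/E),\qquad E_*=4e^{-2\gamma_E}.
$$

#### Finite size corrections

Fix $n$, and keep $L/Y_*^2$ in a compact subset of $(0,\infty)$. Put $\alpha=2q/Y_*^2$ in (19). The integrand is $O(e^{-c\sqrt{|q|}})$, so it may be expanded in $1/Y_*$ and integrated term by term, to any order.

Using $\cos^2\pi\nu=e^{-\pi^2\nu^2+O(\nu^4)}$, the first two corrections are shifts of the width and of the length:

$$
P_n=\int_0^{X_n}\varpi_n+O(L^{-3/2}),\qquad X_n=\frac{2L-(n+1)\pi^2}{\ln^2(E_*/E)} . \tag{21}
$$

Since $E_*\ne1$, the error in (2) is exactly of order $L^{-1/2}$. Taking $X=LN(E)$ with the exact $N(E)$, as in [7], reduces it to order $L^{-1}$.

#### Moments

Fix $n$ and $\beta>0$. The moment $\langle E_n^\beta\rangle$ is controlled by rare samples, with $Y_*$ of order $L^{1/3}$. We first take $\delta\le Y_*/L^{1/3}\le1/\delta$ for a fixed $\delta>0$. Then $X=2L/Y_*^2$ is of order $Y$.

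For bounded complex $q=\alpha Y_*^2/2$, equations (16) and (20) give

$$
D=\big(1+O(Y^{-2})\big)\cosh^2\big(\sqrt q\,(1+O(Y^{-3}))\big)+O(\epsilon Y^2).
$$

On the circle $|q+\pi^2/4|=1/X$ this equals $\pi^{-2}(q+\pi^2/4)^2(1+O(1/X))$. By Rouché's theorem, $D$ has two zeros inside this circle and no others in $|q|\le2\pi^2$. By (5), all its zeros are real.

Move the contour in (4) to $\mathrm{Re}\,q=-\pi^2$. On that line, (5) gives $|D|\ge c(1+|q|)$, so the line contributes $O(e^{-\pi^2X})$. The pole at $q=0$ contributes one. The integral around the circle then gives

$$
1-P_n=\frac4\pi\,\frac{(\pi X)^{2n+1}}{(2n+1)!}\,e^{-\pi^2X/4}\,\big(1+O(1/X)\big). \tag{22}
$$

We insert this in

$$
\langle E_n^\beta\rangle=\beta E_*^\beta\int_{-\infty}^{\infty} e^{-\beta Y_*}(1-P_n)\,dY_* .
$$

The exponent $\beta Y_*+\pi^2L/(2Y_*^2)$ is minimal at $\beta Y_*=(\pi^2\beta^2L)^{1/3}$.

For $\delta$ small, the two remaining ranges are negligible:

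- The range $Y_*>L^{1/3}/\delta$ contributes $O(e^{-\beta L^{1/3}/\delta})$.
- The range $Y_*<\delta L^{1/3}$ contributes at most $\langle E_n^{2\beta}\rangle^{1/2}(1-P_n)^{1/2}$, with $P_n$ taken at its endpoint. This is $O(e^{-cL^{1/3}/\delta^2})$. Indeed $\langle E_n^{2\beta}\rangle$ is bounded for $L\ge1$, because the min–max principle gives $E_n\le\pi^2(n+1)^2e^{2\,\mathrm{osc}_{[0,1]}\Xi}$.

Laplace's method now gives, as $L\to\infty$ and with $g$ restored,

$$
\langle E_n^\beta\rangle\sim\big(4g^2e^{-2\gamma_E}\big)^\beta\,\frac4\pi\sqrt{\frac{2\pi S}3}\;\frac{(2S/\pi)^{2n+1}}{(2n+1)!}\;e^{-3S/2},\qquad S=(\pi^2\beta^2gL)^{1/3}. \tag{23}
$$

For $n=0$ this confirms the exponent and the power of $L$ found in [1]. It also shows that the prefactor given there must be multiplied by $(4e^{-2\gamma_E})^\beta$.

### 4.4 Crossover to diagonal disorder

Diagonal disorder starts to move the first levels when $\sigma$ is exponentially small in $\sqrt L$. We therefore let $L\to\infty$ and $\sigma\to0$ with

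$$
E=\xi\sqrt{\sigma},\qquad \frac{8L}{\ln^2\sigma}\to X\in(0,\infty),\qquad \frac\mu2\ln\frac1\sigma\to m .
$$

Then $2L/Y^2\to X$ and $\mu Y\to m$. The factor $F$ tends to the logistic distribution function

$$
F(\xi)=\frac1{1+e^{-\pi\xi}} .
$$

Put $\alpha=2q/Y^2$ with $q>0$. Equations (14)–(16) give $D\to1+(D_m-1)/F(\xi)$, where

$$
D_m(q)=1+q\,\frac{\sinh^2\sqrt{q+m^2/4}}{q+m^2/4}.
$$

The function $1/D_m$ is the transform of the rescaled node distance for $\sigma=0$, and that law has a density. For $m=0$ it is $1/\cosh^2\sqrt q$. We obtain

$$
\big\langle e^{-2q\ell/Y^2}\big\rangle\longrightarrow\sum_{j\ge1}F(\xi)\,\big(1-F(\xi)\big)^{j-1}D_m(q)^{-j}. \tag{24}
$$

This describes the nodes of the purely off-diagonal model, each kept independently with probability $F(\xi)$.

Let $M$ be the number of points in $[0,X]$ of the renewal process whose spacings have transform $1/D_m$. For $m=0$ we have $\mathrm{Prob}[M\ge j+1]=\int_0^X\varpi_j$. By (24), the number of levels below $E$ is in the limit binomial, with parameters $M$ and $F(\xi)$. Restoring $g$,

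$$
\mathrm{Prob}\big[E_n\le\xi\sqrt{g\sigma}\,\big]\longrightarrow
\Big\langle\sum_{j=n+1}^{M}\binom Mj F(\xi)^j\big(1-F(\xi)\big)^{M-j}\Big\rangle . \tag{25}
$$

Thus **$E_n/\sqrt{g\sigma}$ is distributed, in the limit, as the $(n+1)$-th smallest of $M$ independent logistic variables**, with $M$ independent of them. If $M\le n$, the level escapes to $+\infty$ on this scale.

For the ground state at $m=0$ the law can be summed. The Laplace transform in $X$ of the complementary probability is

$$
\frac{\sinh^2\sqrt q}{q\,\big(\sinh^2\sqrt q+F(\xi)\big)} .
$$

Writing $F(\xi)=\sin^2\kappa$, its poles are $q=-(\kappa+\pi j)^2$ with $j\in\mathbb Z$. The residues give

$$
\mathrm{Prob}\big[E_0>\xi\sqrt{g\sigma}\,\big]\longrightarrow\tan\kappa\sum_{j\in\mathbb Z}\frac{e^{-X(\kappa+\pi j)^2}}{\kappa+\pi j},\qquad\kappa=\arctan e^{\pi\xi/2}. \tag{26}
$$

For $m=0$, both families of laws found in [1] are limits of (25).

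(*i*) As $\xi\to+\infty$, the right side tends to $\mathrm{Prob}[M\ge n+1]$. This is the critical law (2).

(*ii*) As $X\to\infty$ with $s=\pi\xi+\ln X$ fixed, we have $M/X\to1$. The binomial variable becomes Poisson with mean $e^s$, which gives the Gumbel laws. In particular (26) tends to $\exp(-e^s)$.

## 5. Conclusion

The level distributions of (1) are determined at all energies by the Jost function of (6). At low energy they are given by the closed form (15), with the power law error (19). For off-diagonal disorder this yields the finite size corrections to all orders in $L^{-1/2}$, and the exact asymptotics of the positive moments.

Reference [1] contrasted the extreme value statistics of independent variables, found for diagonal disorder, with the critical laws (2). Equation (25) joins the two. In the crossover each level is an order statistic of independent variables, and the critical laws govern only how many variables there are.

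Our estimates concern the cumulative distribution of one level at a time. We have not proved the joint version of (25). The closed form is established for Gaussian white noises with $|\mu|\le1/2$, a range which contains the whole critical window $\mu\sim L^{-1/2}$.

## Appendix. Proof of the estimate (16)

We divide $\psi$ and $\psi_2$ by $\mathcal N$, so that $\Psi=\psi(0)$, and we write $[f,h]=fh'-f'h$. Expressions at $\nu=0$ are understood by continuity.

We work on the line $y=s+i\theta$, with $\theta=2\pi/3$ if $\eta\ge0$ and $\theta=\pi/3$ otherwise. By (7), $\psi$ and $\psi_2$ decay on this line as $s\to+\infty$, and their ratio tends to one. The choice of $\theta$ gives

$$
\mathrm{Re}\,U_2=\tfrac12\big(|\eta|e^s+b^2e^{2s}\big).
$$

Put $Z=Y+2$ and $\omega(s)=(1+|s|)e^{\rho|s|}$. Then:

- $|U_1|\le Ce^{-s}$ for $s\ge1$;
- $|U_2|\le Ce^{s-Y}$ for $s\le Z$;
- $\mathrm{Re}\,U_2\ge1$ for $s\ge Z$.

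The bounds (27)–(29) below also hold for the first derivatives.

**Step 1: each wall alone.** We have $|R_0|\le C\omega(s)$. The asymptotic form (13), divided by $\mathcal N$, is bounded by $C\omega(s-Y)$. Let $R_2$ solve $R_2''=(\nu^2+U_2)R_2$ and be asymptotic to $R_0$ at $-\infty$.

The functions $R_1$, $R_2$ and $\psi_2$ satisfy Volterra equations, from $+\infty$ for the first and from $-\infty$ for the other two. The kernel $\sinh(\nu(s-s'))/\nu$ is bounded by $\omega(s-s')$. Moreover $\omega(s')\le\omega(s)\,\omega(s-s')$. Because $2\rho\le4/5$,

$$
\int_0^\infty\omega(s)^2e^{-js}\,ds\le C/j\qquad(j\ge1).
$$

The iterations therefore converge, and

$$
\begin{aligned}
|R_1-R_0|&\le Ce^{-s}\omega(s) &&(s\ge1),\\
|R_2-R_0|&\le Ce^{s-Y}\omega(s),\qquad |\psi_2|\le C\omega(s-Y) &&(s\le Z).
\end{aligned} \tag{27}
$$

The Wronskian $[\psi_2,R_2]$ is constant. Evaluating it at $-\infty$ gives $[\psi_2,R_2]=\Delta$.

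**Step 2: the region $s\ge Z$.** Here $\nu^2+U_2$ and $\nu^2+U_1+U_2$ have positive real parts. So $|\psi|^2$ and $|\psi_2|^2$ are convex in $s$. They tend to zero, so they decrease and do not vanish. From $[\psi_2,\psi]=-\int_s^\infty U_1\psi\psi_2$ we get

$$
\big|(\ln(\psi/\psi_2))'\big|\le\int_s^\infty|U_1|\le Ce^{-s}.
$$

Integrating from infinity and using (27), we obtain

$$
\psi=\psi_2+O(\epsilon)\qquad\text{at }s=Z. \tag{28}
$$

**Step 3: the region $1\le s\le Z$.** Write the Volterra equation for $\psi$ backwards from $Z$, and divide it by $\omega(Z-s)$. The resulting kernel is bounded by

$$
\frac{(s'-s)(1+Z-s')}{1+Z-s}\,|U_1+U_2|\le s'|U_1|+(1+Z-s')|U_2| ,
$$

with the potentials evaluated at $s'$. The integral of the right side over $[1,Z]$ is bounded by an absolute constant. Gronwall's lemma then gives

$$
|\psi|\le C\,\omega(Z-s). \tag{29}
$$

**Step 4: comparison of Wronskians.** Let $R=R_1+R_2-R_0$. By (27), on $[1,Z]$,

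$$
R''-(\nu^2+U_1+U_2)R=-U_1(R_2-R_0)-U_2(R_1-R_0)=O\big(\epsilon\,\omega(s)\big).
$$

Multiplying by $\psi$ and using (29), we find that $[\psi,R]$ varies between $s=1$ and $s=Z$ by at most

$$
C\epsilon\int_1^Z\omega(s)\,\omega(Z-s)\,ds\le C\epsilon Y^3e^{\rho Y}.
$$

At $s=Z$, equations (27) and (28) give

$$
[\psi,R]=[\psi_2,R_2]+O(\epsilon\,\omega(Y))=\Delta+O(\epsilon\,\omega(Y)).
$$

At $s=1$, equations (27) and (29) give

$$
[\psi,R]=[\psi,R_1]+O(\epsilon\,\omega(Y)).
$$

Finally, follow the segment from $1+i\theta$ to $0$. On it, $[\psi,R_1]'=-U_2\psi R_1$, with $U_2=O(\epsilon)$ and $R_1=O(1)$. Since $yU_1$ is bounded there, $\psi$ remains $O(\omega(Y))$. Hence $[\psi,R_1]$ changes by $O(\epsilon\,\omega(Y))$ along the segment. At the origin it equals $\psi(0)=\Psi$, because $\psi'$ diverges at most logarithmically.

Adding these errors proves (16). ∎
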